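\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\tr}{{\rm Tr}}
\newcommand{\gf}{{\mathbb F}}

\begin{document}
\title{An elementary proof of the characterization \\ of a class of APN quadrinomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, using $2\times2$ determinants and quadratic equations, we give a short proof of the theorem of Li, Li, Helleseth and Qu that describes all APN functions $x^{3q}+a_1x^{2q+1}+a_2x^{q+2}+a_3x^3$ over $\gf_{q^2}$, where $q=2^m$ and $m\ge4$. The proof treats all $m\geq4$ at once and needs no Hasse-Weil bound, no classification theorem and no computer.
\end{abstract}

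\section{Introduction}

The resistance of an S-box to differential cryptanalysis \cite{BS} is measured by its differential uniformity \cite{Nyberg}. In characteristic two the best possible value is $2$, and the functions attaining it are called almost perfect nonlinear (APN). The first APN permutation in even dimension was obtained in \cite{BDMW} from the Kim function $\kappa(x)=x^3+x^{10}+\zeta x^{24}$ over $\gf_{2^6}$, where $\zeta^6+\zeta^4+\zeta^3+\zeta+1=0$.

Throughout, $q=2^m$ and $\bar x=x^q$ for $x\in\gf_{q^2}$. Up to a constant factor, $\kappa$ has the shape
\begin{equation}\label{f}
f(x)=\bar x^3+a_1\bar x^2x+a_2\bar xx^2+a_3x^3,
\end{equation}
and Carlet \cite{Carlet} asked for further APN functions of this shape. Krasnayov\'a \cite{Kras} gave a trace criterion for coefficients in $\gf_q$. Li, Li, Helleseth and Qu \cite{LLHQ} then found the explicit answer for arbitrary coefficients and $m\ge4$. Their argument applies the Hasse-Weil bound when $m>5$ and solves the resulting system of five equations through a long case analysis, while the values $m=4,5$ rest on experiment. Taking that result as input, Chase and Lison\v{e}k \cite{CL} showed that all these APN functions are affine equivalent to Gold functions. Later G\"olo\u{g}lu \cite{Gol} classified, up to linear equivalence, the APN functions in the wider family where the exponent $2$ is replaced by $2^k$. His proof avoids the Hasse-Weil bound. It relies instead on Bluher's results on projective polynomials \cite{Bluher}, the Dillon-Dobbertin difference sets \cite{DD} and the classification of fractional projective permutations \cite{GolFrac}.

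Our purpose is to prove the theorem of \cite{LLHQ} from first principles. As observed there, one may suppose $a_1\in\gf_q$: if $a_1\neq0$, replace $f(x)$ by $\bar b^{-3}f(bx)$ with $b^2=\bar a_1$. Put
\begin{equation}\label{theta}
\left\{
\begin{array}{l}
\theta_1=1+a_1^2+a_2\bar a_2+a_3\bar a_3\\
\theta_2=a_1+\bar a_2a_3\\
\theta_3=\bar a_2+a_1\bar a_3\\
\theta_4=a_1^2+a_2\bar a_2.
\end{array}
\right.
\end{equation}
The cross terms of $\theta_2\bar\theta_2$ and $\theta_3\bar\theta_3$ agree, so that
\begin{equation}\label{relation}
\theta_2\bar\theta_2+\theta_3\bar\theta_3=\theta_4(1+a_3\bar a_3)=\theta_1\theta_4+\theta_4^2.
\end{equation}
With $\tr_m$ standing for the trace from $\gf_q$ to $\gf_2$, the statement reads as follows.

\begin{Th}[Li, Li, Helleseth and Qu \cite{LLHQ}]\label{main}
Let $m\ge4$, $a_1\in\gf_q$ and $a_2,a_3\in\gf_{q^2}$. Set
\begin{align*}
\Delta_1&=\theta_1^2\theta_4+\theta_1\theta_2\bar\theta_2+\theta_2^2\theta_3+\bar\theta_2^2\bar\theta_3,\\
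\Delta_2&=\theta_1^2\theta_3+\theta_1\bar\theta_2^2+\theta_2^2\theta_3+\bar\theta_2^2\bar\theta_3,
\end{align*}
and, for $i=1,2$,
$$\Gamma_i=\left\{(a_1,a_2,a_3)~\Big|~\theta_1\ne0,~\tr_m\left(\frac{\theta_2\bar\theta_2}{\theta_1^2}\right)=0,~\Delta_i=0\right\}.$$
The function $f$ in \eqref{f} is APN over $\gf_{q^2}$ if and only if
\begin{enumerate}[(1)]
\item $m$ is even and $(a_1,a_2,a_3)\in\Gamma_1\cup\Gamma_2$; or
\item $m$ is odd and $(a_1,a_2,a_3)\in\Gamma_1$.
\end{enumerate}
\end{Th}

\begin{Rem}
The idea of our proof is to write $f(x)=x*x$ for a biadditive product $*$ and to ask whether this product has zero divisors. The two conditions shared by $\Gamma_1$ and $\Gamma_2$ say exactly that it has none, and $\Delta_1$ is what remains after completing a square.

Several ingredients have earlier sources, although we prove everything that we use beyond textbook facts. Testing each derivative by a trace is the starting point of \cite{Kras,LLHQ}, and Lemma \ref{criterion} is a determinant version of the lemma of Tu et al.\ \cite{TLZZ} applied in \cite{LLHQ}. On the unit circle, our form $G$ is the quantity $\nu_1$ whose zeros are counted in \cite{LLHQ}. The equation $\theta_1\theta_3=\bar\theta_2^2$ of Step 4) occurs in the permutation criterion of \cite{TLZ}. Changes of basis over $\gf_q$ are central in \cite{CL,Gol}. Finally, it is classical to study a product, or a cube of coefficients, through the determinants of its slices; see Knuth \cite{Knuth} and Bhargava \cite{Bhargava}.
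\end{Rem}

Section \ref{pre} fixes the notation, proves two lemmas and outlines the argument in four steps. Section \ref{proof} carries out these steps, and Section \ref{conclusion} closes the paper.

\section{Preliminaries}\label{pre}

For $x,y\in\gf_{q^2}$, write
$$N(x)=x\bar x,\qquad [x,y]=x\bar y+\bar xy=N(x+y)+N(x)+N(y).$$
The unit circle $\mu_{q+1}$ consists of the $q+1$ elements of norm $1$, which are the quotients $a/\bar a$ with $a\in\gf_{q^2}^*$. The words ``basis'' and ``independent'' always refer to $\gf_{q^2}$ as a plane over $\gf_q$.

\subsection{Some facts on finite fields}

The bracket is a nonzero alternating $\gf_q$-bilinear form with values in $\gf_q$, that is, a determinant on this plane. Thus $[x,y]\ne0$ exactly when $x,y$ is a basis, and every $a\ne0$ admits some $b$ with $[a,b]=1$. For $c,d\in\gf_{q^2}$, multiplicativity of determinants gives
\begin{equation}\label{det}
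[\,c\bar x+dx,~c\bar y+dy\,]=\big(N(c)+N(d)\big)[x,y].
\end{equation}
The only other tools we need are the following standard facts \cite{LN}.
\begin{enumerate}[(F1)]
\item The elements of $\gf_q$ of trace zero are the $q/2$ elements $s^2+s$ with $s\in\gf_q$. Hence a polynomial $c_2X^2+c_1X+c_0\in\gf_q[X]$ with $c_1c_2\ne0$ has two distinct roots in $\gf_q$ if $\tr_m(c_0c_2/c_1^2)=0$, and none otherwise.
\item If $q-1$ does not divide the integer $e$, then $\sum_{y\in\gf_q^*}y^e=0$.
\end{enumerate}

\subsection{The product attached to $f$ and the proof sketch of Theorem \ref{main}}

Define
$$x*y=\bar x^2\bar y+a_1\bar x^2y+a_2x^2\bar y+a_3x^2y.$$
This product is additive in each variable, and $(sx)*(ty)=s^2t\,(x*y)$ for $s,t\in\gf_q$. We call it \emph{nonsingular} if $x*y\ne0$ whenever $x,y\neq0$. Since $f(x)=x*x$, the map
$$L_a(x)=f(x+a)+f(x)+f(a)=a*x+x*a$$
is additive. By definition, $f$ is APN if $f(x+a)+f(x)$ takes each value at most twice for every $a\ne0$. Equivalently, $\ker L_a=\{0,a\}$ for every $a\ne0$.

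Given a basis $a,b$, we have
\begin{equation}\label{L}
L_a(sa+tb)=(s^2+s)(a*a)+t\,(a*b)+t^2(b*a)\qquad(s,t\in\gf_q).
\end{equation}
We attach to the basis the three determinants
\begin{equation}\label{PQR}
P=[a*a,\,a*b],\qquad Q=[a*a,\,b*a],\qquad R=[a*b,\,b*a].
\end{equation}

\begin{Lemma}\label{criterion}
Suppose $PQ\ne0$. Then $\ker L_a=\{0,a\}$ if and only if $\tr_m(PR/Q^2)=1$.
\end{Lemma}

\begin{proof}
As $P\ne0$, the elements $a*a$ and $a*b$ form a basis. So \eqref{L} vanishes exactly when its brackets with both of them vanish, that is, when
$$Pt+Qt^2=0\qquad\text{and}\qquad P(s^2+s)+Rt^2=0.$$
The root $t=0$ gives the elements $0$ and $a$. The other root $t=P/Q$ gives $s^2+s=PR/Q^2$, and (F1) applies.
\end{proof}

To evaluate \eqref{PQR}, we introduce two quadratic forms with values in $\gf_q$:
$$G(z)=\theta_1z\bar z+\theta_2z^2+\bar\theta_2\bar z^2,\qquad H(z)=\theta_1z\bar z+\bar\theta_3z^2+\theta_3\bar z^2.$$

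\begin{Lemma}\label{values}
If $[a,b]=1$, then
$$P=H(a^2),\qquad Q=G(a),\qquad R=H(ab)+[ab,\bar\theta_2]+\theta_4.$$
\end{Lemma}

\begin{proof}
Let $\lambda_1(z)=\bar z+a_2z$ and $\lambda_2(z)=a_1\bar z+a_3z$. Expanding the norms and using \eqref{theta}, we get
$$H(z)=N(\lambda_1(z))+N(\lambda_2(z)),\qquad G(z)=N(\bar z+a_1z)+N(a_2\bar z+a_3z).$$
The first two formulas now follow from \eqref{det}, because $[a,b]=[a^2,b^2]=1$ and
$$a*x=\lambda_1(a^2)\,\bar x+\lambda_2(a^2)\,x,\qquad x*a=(\bar a+a_1a)\,\bar x^2+(a_2\bar a+a_3a)\,x^2.$$
For the third, put $z=ab$. From $a\bar b+\bar ab=1$ we have $\bar a^2b=a\bar z+\bar a$ and $a^2\bar b=\bar az+a$. Therefore
$$a*b=c\bar a+da,\qquad\text{where}\quad c=\lambda_1(z)+a_1,\quad d=\lambda_2(z)+a_2.$$
By symmetry, $b*a=c\bar b+db$ with the same $c$ and $d$. So \eqref{det} yields
$$R=N(c)+N(d)=H(z)+[\lambda_1(z),a_1]+[\lambda_2(z),a_2]+\theta_4.$$
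The terms $a_1a_2z+a_1\bar a_2\bar z$ occur in both brackets and cancel, leaving $\theta_2z+\bar\theta_2\bar z=[z,\bar\theta_2]$.
\end{proof}

{\bfseries The proof sketch of Theorem \ref{main}.}
\begin{enumerate}[Step 1).]
\item Show that $*$ is nonsingular exactly when $\theta_1\ne0$ and $\tr_m(\theta_2\bar\theta_2/\theta_1^2)=0$. See Proposition \ref{step1}.
\item Show that $*$ is nonsingular if $f$ is APN, by taking a pair of zero divisors as a basis. See Proposition \ref{step2}.
\item For nonsingular $*$, complete the square in $R$. The APN property becomes $\tr_m(\delta\rho(a))=0$ for all $a\neq0$, where $\delta=\Delta_1/\theta_1^3$ and $\rho$ is an explicit function. See Proposition \ref{step3}.
\item Observe that $\rho$ is constant if $\Delta_2=0$ and takes more than $q/2$ values otherwise, and read off the theorem.
\end{enumerate}

\section{The detailed proof of Theorem \ref{main}}\label{proof}

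\subsection{The proof of Step 1).}

\begin{Prop}\label{step1}
The following are equivalent:
\begin{enumerate}[(1)]
\item $*$ is nonsingular;
\item $H$ has no zero in $\gf_{q^2}^*$;
\item $G$ has no zero in $\gf_{q^2}^*$;
\item $\theta_1\ne0$ and $\tr_m(\theta_2\bar\theta_2/\theta_1^2)=0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $a\ne0$ and $[a,b]=1$. The map $x\mapsto a*x$ has trivial kernel exactly when $P=H(a^2)\ne0$, and the map $x\mapsto x*a$ has trivial kernel exactly when $Q=G(a)\ne0$. Since squaring is bijective, (1), (2) and (3) are equivalent.

Next, $G(a)/N(a)=\theta_1+y+\bar y$, where $y=\theta_2a/\bar a$ runs through all elements of norm $\theta_2\bar\theta_2$. Thus (3) fails exactly when
$$X^2+\theta_1X+\theta_2\bar\theta_2=(X+y)(X+\bar y)$$
for some $y\in\gf_{q^2}$, that is, when the left side is irreducible over $\gf_q$ or has a double root. So (3) says that this polynomial has two distinct roots in $\gf_q$, which is (4) by (F1).
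\end{proof}

\subsection{The proof of Step 2).}

\begin{Prop}\label{step2}
If $m\ge4$ and $f$ is APN, then $*$ is nonsingular.
\end{Prop}

\begin{proof}
Suppose $u*v=0$ with $u,v\ne0$. Then $u,v$ is a basis, since otherwise $u*u=0$ and $L_u$ vanishes on $u\gf_q$. Put
$$A=u*u,\quad B=v*u,\quad C=v*v,\qquad \alpha=[B,C],\quad\beta=[A,C],\quad\gamma=[A,B].$$
By \eqref{L}, the image of $L_u$ lies in the span of $A,B$, and that of $L_v$ lies in the span of $B,C$. Both images have $q^2/2>q$ elements, so $\alpha\gamma\ne0$.

For $t\in\gf_q$, take the basis $a=u+tv$, $b=v$. Then
$$a*a=A+t^2(B+tC),\qquad a*b=t^2C,\qquad b*a=B+tC,$$
and \eqref{PQR} gives
$$P=t^2(\beta+\alpha t^2),\qquad Q=\gamma+\beta t,\qquad R=\alpha t^2.$$
Hence $PR=(\alpha t^3)^2+\alpha t^3Q+\alpha\gamma t^3$. By Lemma \ref{criterion} and (F1),
\begin{equation}\label{singular}
\tr_m\left(\frac{\alpha\gamma t^3}{(\gamma+\beta t)^2}\right)=1\qquad\text{whenever } PQ\ne0.
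\end{equation}

{\bfseries Case 1: $\beta=0$.} Here \eqref{singular} says that $\tr_m(\alpha t^3/\gamma)=1$ for all $t\in\gf_q^*$. Sum this over $t$. The left side involves only the powers $t^{3\cdot2^i}$ and sums to $0$ by (F2), whereas the right side sums to $1$. This is a contradiction.

{\bfseries Case 2: $\beta\ne0$.} Substitute $t=\gamma(y+1)/\beta$ and put $c=\alpha\gamma^2/\beta^3$. Then $Q=\gamma y$, while $P$ vanishes only at $y=1$ and at the one point $y_0\ne1$ where $t^2=\beta/\alpha$. By \eqref{singular}, the function
$$g(y)=1+\tr_m\left(\frac{c(y+1)^3}{y^2}\right)=1+\tr_m\big(c(y+1+y^{-1}+y^{-2})\big)$$
vanishes on $\gf_q^*\setminus\{1,y_0\}$. Since $g(1)=1$, it follows that
\begin{equation}\label{sum}
\sum_{y\in\gf_q^*}(y^6+y_0y^5)\,g(y)=1+y_0\ne0.
\end{equation}
On the other hand, $g$ is a linear combination of the functions $1$ and $y^{\pm2^i}$. The least nonnegative residues of $0$, $2^i$ and $-2^i$ modulo $q-1$ have binary weights $0$, $1$ and $m-1\ge3$. The residues $5$ and $6$ have weight $2$, so they are not among these. Thus the sum in \eqref{sum} is $0$ by (F2), again a contradiction.
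\end{proof}

\begin{Rem}
Case 2 is an instance of the familiar argument behind the BCH bound \cite{MS}. Steps 1), 3) and 4) hold for every $m$, and Case 1 holds for $m\ge3$. So the inequality $m-1\ne2$ is all that separates Theorem \ref{main} from the case $m=3$ of the Kim function.
\end{Rem}

\subsection{The proof of Step 3).}

If $*$ is singular, then $f$ is not APN by Proposition \ref{step2}, and $(a_1,a_2,a_3)\notin\Gamma_1\cup\Gamma_2$ by Proposition \ref{step1}, in agreement with Theorem \ref{main}. \emph{From now on we assume that $*$ is nonsingular.} By Proposition \ref{step1}, membership in $\Gamma_i$ then just means $\Delta_i=0$, and we may define
$$\delta=\frac{\Delta_1}{\theta_1^3}\in\gf_q,\qquad \rho(a)=\frac{\theta_1H(a^2)}{G(a)^2}\in\gf_q\quad(a\in\gf_{q^2}^*).$$

\begin{Prop}\label{step3}
The function $f$ is APN if and only if $\tr_m(\delta\rho(a))=0$ for all $a\in\gf_{q^2}^*$.
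\end{Prop}

\begin{proof}
Let $a\ne0$, choose $b$ with $[a,b]=1$, and put $z=ab+\bar\theta_2/\theta_1$. Note that $\Delta_1=\theta_1^2\theta_4+H(\bar\theta_2)$ and $H(x+y)=H(x)+H(y)+\theta_1[x,y]$. So Lemma \ref{values} gives
\begin{align*}
H(z)&=H(ab)+[ab,\bar\theta_2]+H(\bar\theta_2)/\theta_1^2=R+\theta_1\delta,\\
\theta_1[a^2,z]&=\theta_1N(a)+[a^2,\bar\theta_2]=G(a)=Q,
\end{align*}
and therefore
$$H(sa^2+z)=Ps^2+Qs+(R+\theta_1\delta)\qquad(s\in\gf_q).$$
By Proposition \ref{step1} we have $PQ\ne0$. In particular $a^2$ and $z$ are independent, so $sa^2+z\neq0$, and by the same proposition the left side never vanishes. Now (F1) yields
$$1=\tr_m\left(\frac{P(R+\theta_1\delta)}{Q^2}\right)=\tr_m\left(\frac{PR}{Q^2}\right)+\tr_m(\delta\rho(a)),$$
and the claim follows from Lemma \ref{criterion}.
\end{proof}

\subsection{The proof of Step 4).}

Put $w=\theta_1\theta_3+\bar\theta_2^2$. Directly from the definitions,
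\begin{equation}\label{w}
\rho(a)=1+\frac{\bar wa^4+w\bar a^4}{G(a)^2},\qquad \theta_1\Delta_2=\theta_1^2w+(\theta_2^2w+\bar\theta_2^2\bar w).
\end{equation}

\begin{Lemma}\label{step4}
If $\Delta_2\ne0$, then $\rho$ takes more than $q/2$ values. If $\Delta_2=0$, then $\rho$ is identically $1$ and $\delta\in\{0,1\}$.
\end{Lemma}

\begin{proof}
Let $\Delta_2\ne0$, so that $w\ne0$ by \eqref{w}. For $a\in\mu_{q+1}$ and $r\in\gf_q$, the equation $\rho(a)=1+r$ reads
$$(\bar w+r\theta_2^2)\,a^8+r\theta_1^2\,a^4+(w+r\bar\theta_2^2)=0.$$
The left side has degree at most $2$ in $a^4$. Its middle coefficient is nonzero if $r\ne0$, and its constant term is nonzero if $r=0$. Hence $\rho$ takes each value at most twice on the $q+1$ points of $\mu_{q+1}$, which proves the first claim.

Let $\Delta_2=0$. Since $\theta_1\in\gf_q^*$ and $\theta_2^2w+\bar\theta_2^2\bar w\in\gf_q$, the second identity in \eqref{w} shows that $w\in\gf_q$. It then becomes $wG(1)^2=0$. Thus $w=0$ and $\rho=1$. Moreover $\theta_3=\bar\theta_2^2/\theta_1$, so the last two terms of $\Delta_1$ cancel and
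$$\delta=\frac{\theta_4}{\theta_1}+\frac{\theta_2\bar\theta_2}{\theta_1^2},\qquad \theta_3\bar\theta_3=\frac{(\theta_2\bar\theta_2)^2}{\theta_1^2}.$$
Consequently $\theta_1^2(\delta^2+\delta)=\theta_4^2+\theta_3\bar\theta_3+\theta_1\theta_4+\theta_2\bar\theta_2$, which is $0$ by \eqref{relation}.
\end{proof}

It remains to combine Proposition \ref{step3} with Lemma \ref{step4}.
\begin{enumerate}[(1)]
\item If $\Delta_1=0$, then $\delta=0$ and $f$ is APN.
\item If $\Delta_1\ne0$ and $\Delta_2=0$, then $\delta\rho$ is identically $1$. So $f$ is APN exactly when $\tr_m(1)=0$, that is, when $m$ is even.
\item If $\Delta_1\Delta_2\ne0$, then $\delta\rho$ takes more than $q/2$ values. One of them has trace $1$ by (F1), so $f$ is not APN.
\end{enumerate}
This proves Theorem \ref{main}. \qed

\section{Conclusion}\label{conclusion}

We have reproved the characterization of the APN quadrinomials \eqref{f} for every $m\ge4$, including the values $m=4,5$ that were checked experimentally in \cite{LLHQ}. Once the problem is divided according to whether $*$ has zero divisors, the Hasse-Weil bound can be replaced by a power sum in one case and by the pigeonhole principle in the other. The argument uses the quadratic equations that come from the exponent $2$, and it does not recover the classification in \cite{Gol} for general exponents $2^k$. It would be interesting to know whether the same division shortens that proof too.

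\end{document}
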